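\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bL}{{\mathbf L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Birational and modular symbols]{Integral comparison of birational and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare, over the integers, the groups of equivariant birational types and of modular symbols defined by Kontsevich, Pestun, and Tschinkel. The comparison map is injective for groups of even order. Its kernel is annihilated by $2$, except for cyclic groups in dimension three, where we compute it. The exponent $2$ is attained in every dimension at least four.
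\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Fix a nontrivial finite abelian group $G$, with character group $A$. Consider a generically free action of $G$ on a smooth projective variety of dimension $n$, in characteristic zero. Kontsevich, Pestun, and Tschinkel \cite{KPT} showed that the tangent weights along the components of the fixed locus define an equivariant birational invariant, with values in a group $\cB_n(G)$. They also introduced a companion group $\cM_n(G)$, related to modular symbols and to the cohomology of congruence subgroups.

Both groups are quotients of the free abelian group $\cS_n(G)$ on unordered tuples $[a_1,\dots,a_n]$ of elements that generate $A$. The group $\cB_n(G)$ is defined by the relation
\begin{itemize}
\item[($\mathbf B$)] {\bf Blow-up:}
\[
[a,b,\dots]=
\begin{cases}
[a,b-a,\dots]+[a-b,b,\dots], & a\ne b,\\
[0,a,\dots], & a=b.
\end{cases}
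\]
\end{itemize}
In $\cM_n(G)$ the generators are written $\langle a_1,\dots,a_n\rangle$, and the relation is
\begin{itemize}
\item[($\mathbf M$)] {\bf Modular blow-up:} for all $a$ and $b$,
\[
\langle a,b,\dots\rangle=\langle a,b-a,\dots\rangle+\langle a-b,b,\dots\rangle .
\]
\end{itemize}
The comparison homomorphism
\[
\mu\colon \cB_n(G)\to\cM_n(G),\qquad n\ge 2,
\]
sends $[a_1,\dots,a_n]$ to $2^j\langle a_1,\dots,a_n\rangle$, where $j$ is the number of zero entries. Since $\langle 0,0,\dots\rangle=0$, its kernel contains the subgroup
\[
\cZ_n(G)\subseteq \cB_n(G)
\]
generated by the symbols $[0,0,\dots]$. If we also impose that a symbol changes sign when one of its entries does, we obtain the antisymmetric version $\mu^-\colon\cB_n^-(G)\to\cM_n^-(G)$.

\subsection*{Rational comparison}
Kresch and Tschinkel proved the following, confirming a conjecture from \cite{KPT}.

\begin{theo}[{\cite[Thm.\ 1.2]{KT}}]
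\label{theo:KT}
The maps $\mu\otimes\Q$ and $\mu^-\otimes\Q$ are bijective.
\end{theo}

Over $\Z$, it is shown in \cite[Sect.\ 3]{KPT} that $\mu$ is surjective up to $2$-torsion, and injective for $n=2$. Put
\[
e(2)=e(3)=1,\qquad e(p)=\frac{p^2-1}{24}\quad\text{for primes }p\ge5.
\]
By \cite[Thm.\ 2.8]{KT}, which builds on \cite[Prop.\ 3.2]{HKT}, the group $\cZ_n(G)$ is finite, and $\cZ_n(\Z/p\Z)$ is annihilated by $e(p)$.

\subsection*{Integral comparison}
We prove an integral form of Theorem~\ref{theo:KT}. Let
\[
e(G):=\gcd\{\,e(p)\;:\;p\text{ is a prime divisor of }|G|\,\}.
\]

\begin{theo}
\label{theo:main}
Let $n\ge2$. \\
$\mathrm{(i)}$ If $|G|$ is even, then $\mu$ is injective. \\
$\mathrm{(ii)}$ If $n=3$ and $G$ is cyclic, then $\ker\mu$ is cyclic of order $e(G)$, generated by $[0,0,1]$. \\
$\mathrm{(iii)}$ Unless $n=3$ and $G$ is cyclic, $\ker\mu$ is annihilated by $2$. \\
$\mathrm{(iv)}$ The cokernel of $\mu$ is the quotient of $\cB_{n-1}(G)\otimes\F_2$ by the symbols with a zero entry. The map $\mu^-$ is split injective, with cokernel $\cB^-_{n-1}(G)\otimes\F_2$.
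\end{theo}

Thus, outside case (ii), $\Q$ may be replaced by $\Z[1/2]$ in Theorem~\ref{theo:KT}. The exponent in (iii) is optimal for every $n\ge4$, as we show by computing $\cZ_n(G)$. Let $\cO_k(G)$ be the quotient of $\cM_k(G)\otimes\F_2$ by the relations
\[
\langle 0,\dots\rangle=0,\qquad
\langle ua,\dots\rangle=\langle a,\dots\rangle\quad\text{for $u$ prime to $|G|$}.
\]
Let $r(G)$ be the minimal number of generators of $G$, and $\ell(G)$ the number of prime factors of $|G|$, counted with multiplicity.

\begin{theo}
\label{theo:Z}
Let $n\ge4$. \\
$\mathrm{(i)}$ If $|G|$ has a prime divisor $p\not\equiv\pm1\pmod 8$, then $\cZ_n(G)=0$. \\
$\mathrm{(ii)}$ Otherwise, adjoining two zeros gives an isomorphism
\[
\cO_{n-2}(G)\simeq\cZ_n(G),
\]
and this group is nonzero if and only if $r(G)\le n-2\le\ell(G)$. For $G=\Z/N\Z$, its dimension is the number of ordered factorizations of $N$ into $n-2$ factors greater than $1$. For $G=(\Z/p\Z)^{n-2}$, it is the reduction modulo $2$ of the Steinberg module of $\mathrm{GL}_{n-2}(\F_p)$.
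\end{theo}

The proofs rest on the following constructions.
\begin{itemize}
\item {\bf Rings:} concatenation of symbols is a commutative product, and $\mu$ amounts to adjoining one half of the symbol $[0]$, with square zero (Section~\ref{sect:ring}).
\item {\bf Lattices:} we apply the description of $\cB_n(G)$ by cones \cite[Sect.\ 3]{KT} to individual overlattices, of the kind summed over in the Hecke operators of \cite{KPT}. This transports relations from an auxiliary prime level to $\cZ_n(G)$ (Section~\ref{sect:lattice}).
\item {\bf Divided differences:} a quotient of the ring of symbols has relations of Varchenko--Gelfand type, cf.\ \cite{Mos}, and carries an operator as in \cite{Dem}. Together with a version of the co-multiplication of \cite{KPT}, this detects torsion (Sections~\ref{sect:three} and~\ref{sect:higher}).
\item {\bf Flags:} the groups $\cO_k(G)$ form an analog, for the lattice of subgroups of $A$, of the algebra of Orlik and Solomon \cite{OS}. We extend to this setting their embedding into the chains of the lattice (Section~\ref{sect:flags}).
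\end{itemize}

One point remains open: is $\ker\mu$ always equal to $\cZ_n(G)$? This holds in cases (i) and (ii) of Theorem~\ref{theo:main}. By Proposition~\ref{prop:ker}, it also holds whenever the quotient of $\cB_{n-1}(G)$ by the symbols with a zero entry has no $2$-torsion. For groups of odd order we do not decide it in general, so we do not determine the dimension of the $\F_2$-vector space in (iii).

\section{Rings of symbols}
\label{sect:ring}

For any finite abelian group $A$, let $\cB_A$ be the commutative ring with generators $x_a$, $a\in A$, and relations
\begin{equation}
\label{eqn:B}
x_ax_b=x_ax_{b-a}+x_{a-b}x_b\quad(a\ne b),\qquad x_a^2=tx_a,
\end{equation}
where $t:=x_0$. For $b=0$, the first relation reads
\[
x_ax_{-a}=0\qquad(a\ne0).
\]
The \emph{support} of a monomial is the subgroup generated by its indices. The relations are homogeneous for degree and support, and $\cB_n(G)$ is the component of degree $n$ and support $A$. In particular,
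\[
\cZ_n(G)=t^2\,\cB_{n-2}(G).
\]

\begin{prop}
\label{prop:ker}
For $n\ge2$ we have
\begin{align*}
\ker\mu&=\{\,tm\;:\;m\in\cB_{n-1}(G),\ 2m\in t\,\cB_{n-2}(G)\,\},\\
\coker\mu&\simeq\cB_{n-1}(G)/\bigl(2\,\cB_{n-1}(G)+t\,\cB_{n-2}(G)\bigr).
\end{align*}
\end{prop}

\begin{proof}
Form the analogous ring for ($\mathbf M$), and write $s$ for its generator of index $0$. Its relations are the first relation of \eqref{eqn:B} for distinct nonzero $a$ and $b$, together with
\[
x_ax_{-a}=0,\quad x_a^2=2sx_a\quad(a\ne0),\qquad s^2=0.
\]
Hence this ring is $\cB_A[s]/(s^2,\,2s-t)$, and $\mu$ is induced by the natural map from $\cB_A$. So $\cM_n(G)$ is the quotient of $\cB_n(G)\oplus\cB_{n-1}(G)s$ by the elements
\[
(2s-t)(m+m's)=-tm+(2m-tm')s,
\]
with $m\in\cB_{n-1}(G)$ and $m'\in\cB_{n-2}(G)$. Both formulas follow.
\end{proof}

Put $y_a:=x_a+x_{-a}$ for $a\ne0$, and $y_0:=t$. The next lemma extends \cite[Lemma 2.2]{KT}, by the same computation.

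\begin{lemm}
\label{lemm:y}
We have $x_by_a=x_by_{a+b}$ for all $a,b\in A$. Consequently, $y_am=tm$ whenever $a$ lies in the support of the monomial $m$.
\end{lemm}

\begin{proof}
We may assume that $b\ne0$. If $a=0$ or $a+b=0$, both sides equal $tx_b$. Otherwise, take the difference of the relations
\[
x_bx_{a+b}=x_bx_a+x_{-a}x_{a+b},\qquad
x_bx_{-a}=x_bx_{-a-b}+x_{a+b}x_{-a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} $\mathrm{(i)}$ and $\mathrm{(iv)}$]
Let $c\in A$ have order $2$. Then $y_c=2x_c$ and $tx_c=x_cx_{-c}=0$. If $m\in\cB_{n-1}(G)$ and $2m=tm'$, then
\[
tm=y_cm=2x_cm=tx_cm'=0.
\]
By Proposition~\ref{prop:ker}, this proves (i).

The same proposition gives the cokernel of $\mu$. The antisymmetric groups are components of the rings
\[
\cB_A^-:=\cB_A/(x_a+x_{-a}:a\in A)\qquad\text{and}\qquad\cB_A^-[s]/(s^2,\,2s-t,\,2s).
\]
By Lemma~\ref{lemm:y}, $t$ annihilates the components of $\cB_A^-$ of support $A$. Therefore
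\[
\cM_n^-(G)=\cB_n^-(G)\oplus(\cB^-_{n-1}(G)\otimes\F_2)\,s,
\]
and $\mu^-$ is the inclusion of the first summand.
\end{proof}

\section{Relations from lattices}
\label{sect:lattice}

Here we bound $\cZ_n(G)$ from above.

\begin{theo}
\label{theo:upper}
$\mathrm{(i)}$ The group $\cZ_n(G)$ is annihilated by $e(G)$. \\
$\mathrm{(ii)}$ If $a$ and $b$ generate the same nontrivial subgroup of $A$, then $t^2x_a=t^2x_b$ and $t^3x_a=0$. \\
$\mathrm{(iii)}$ For $n\ge4$, multiplication by $t^2$ induces a surjection $\cO_{n-2}(G)\to\cZ_n(G)$. In particular, $2\cZ_n(G)=0$.
\end{theo}

We will use \cite[Thm.\ 2.1(i)]{KT}: for every prime $p$,
\begin{equation}
\label{eqn:KT}
e(p)\bigl([1,0]+[-1,0]\bigr)=0\quad\text{in }\cB_2(\Z/p\Z).
\end{equation}

We first put the construction of \cite[Sect.\ 3]{KT} in additive form. Let $\bL$ be a lattice of rank $n$, and $\chi\in\bL\otimes A$. By a \emph{cell} we mean the relative interior of a strictly convex rational polyhedral cone in $\bL\otimes\R$. A cell $\Lambda$ is \emph{smooth} if it is spanned by a part $e_1,\dots,e_k$ of a basis of $\bL$. In this case, put
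\[
\psi(\bL,\chi,\Lambda):=
\begin{cases}
(-t)^{n-k}x_{a_1}\cdots x_{a_k}&\text{if }\chi=\sum_{i\le k}e_i\otimes a_i,\\
0&\text{if $\chi$ has no such expression.}
\end{cases}
\]

\begin{lemm}
\label{lemm:psi}
The function $\psi(\bL,\chi,\cdot)$ extends uniquely to a finitely additive function on finite unions of cells, with values in $\cB_A$.
\end{lemm}

\begin{proof}
Every fan has a smooth refinement. By toric weak factorization \cite{Wlo}, \cite{Mor}, \cite{AMR}, two smooth fans with the same support are connected by a chain of smooth star subdivisions and their inverses. So it suffices to check additivity for the star subdivision of a smooth cell $\Lambda$ at $e=e_1+\dots+e_r$.

The new cells $\Lambda_I$ are indexed by the nonempty subsets $I\subseteq\{1,\dots,r\}$, where $\Lambda_I$ is spanned by $e$ and the $e_j$ with $j\le k$, $j\notin I$. If $\chi$ has no expression in terms of $e_1,\dots,e_k$, all values are zero. Otherwise, $\Lambda_I$ contributes only if $I$ is contained in one of the sets $I_a=\{i\le r:a_i=a\}$. Since $\sum_{\emptyset\ne I\subseteq I_a}(-1)^{|I|-1}=1$, additivity follows from
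\[
x_{a_1}\cdots x_{a_r}=\sum_{a\in\{a_1,\dots,a_r\}}t^{|I_a|-1}x_a\prod_{j\le r,\ j\notin I_a}x_{a_j-a}.
\]
This identity is a consequence of ($\mathbf B$), by \cite[Prop.\ 2.1]{HKT}.
\end{proof}

\begin{lemm}
\label{lemm:aux}
Let $0\ne a\in A$, and let $q$ be an odd prime not dividing the order of $a$. There is a homomorphism $\cB_2(\Z/q\Z)\to\cB_A$ with
\[
[1,0]+[-1,0]\mapsto t^2(x_{qa}-x_a).
\]
\end{lemm}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and put $\chi=e_1\otimes a$ and $\varepsilon=t^2x_a$. For nonzero $(b,c)\in(\Z/q\Z)^2$ and a finite union $\Sigma$ of cells in the plane spanned by $e_2$ and $e_3$, put
\[
\bL_{b,c}=\Z^3+\Z\cdot\tfrac1q(1,b,c),\qquad
\Psi_{b,c}(\Sigma)=\psi(\bL_{b,c},\chi,\R_{>0}e_1+\Sigma).
\]
The vector $e_1$ is primitive in $\bL_{b,c}$. If $v\in\Z e_2+\Z e_3$ is primitive and not proportional to $(b,c)$ modulo $q$, then $e_1,v$ is part of a basis of $\bL_{b,c}$. Hence, for such $v$,
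\[
\Psi_{b,c}(\{0\})=\varepsilon,\qquad\Psi_{b,c}(\R_{>0}v)=-\varepsilon.
\]

Define $f(b,c)=\Psi_{b,c}(\R_{>0}e_2+\R_{>0}e_3)-\varepsilon$. If $v,w$ is a basis of $\Z e_2+\Z e_3$ and $(b,c)\equiv b'v+c'w$, then a change of basis gives
\[
\Psi_{b,c}(\R_{>0}v+\R_{>0}w)=f(b',c')+\varepsilon.
\]
So $f$ is symmetric, and subdividing the quadrant along $e_2+e_3$ yields
\[
f(b,c)=f(b,c-b)+f(b-c,c)\qquad(b\ne c).
\]
In particular, $f(b,-b)=0$. Therefore $[b,c]\mapsto f(b,c)$ and $[b,0]\mapsto f(b,b)$, for $b,c\ne0$, define a homomorphism on $\cB_2(\Z/q\Z)$.

We now compute $\Psi_{1,1}(\R^2)$ in two ways. The decomposition of the plane into four quadrants, four rays, and the origin gives
\[
\Psi_{1,1}(\R^2)=f(1,1)+f(-1,-1)+\varepsilon.
\]
In the basis $\frac1q(1,1,1),e_2,e_3$ of $\bL_{1,1}$, the coordinates of $\chi$ are $(qa,-a,-a)$. Decomposing the half-space into the coordinate cells of this basis, and using Lemma~\ref{lemm:y}, we find
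\[
\Psi_{1,1}(\R^2)=x_{qa}y_a^2=t^2x_{qa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
For (i), let $h\in A$ have prime order $p$. If $m$ has support $A$, then $t^2m=ty_hm$, and $e(p)ty_h=0$ by \eqref{eqn:KT}.

For (ii), let $N$ be the order of $a$, write $b=ua$, and put $e=e(\Z/N\Z)$. By (i), $e$ annihilates $t^2x_a$ and $t^2x_b$. So we may assume that $e>1$, and then $N$ is prime to $6e$. By Dirichlet's theorem there is a prime $q$ with
\[
q\equiv u\pmod N,\qquad q\equiv5\pmod{72},\qquad q\equiv2\pmod l
\]
for all primes $l\ge5$ dividing $e$. Then $e(q)$ is prime to $e$. By Lemma~\ref{lemm:aux} and \eqref{eqn:KT}, it annihilates $t^2(x_b-x_a)$. Thus $t^2x_a=t^2x_b$. It follows that
\[
t^3x_a=t^2x_a^2=t^2x_ax_{-a}=0.
\]

For (iii), let $a\ne b$ be nonzero. By (ii) and Lemma~\ref{lemm:y},
\[
2t^2x_ax_b=t^2x_ay_b=t^2x_ay_{b-a}=2t^2x_ax_{b-a},
\]
and likewise $2t^2x_ax_b=2t^2x_{a-b}x_b$. Now \eqref{eqn:B} gives $2t^2x_ax_b=0$. By (ii), $t^2$ annihilates every monomial of support $A$ that has a zero or a repeated index. Hence all defining relations of $\cO_{n-2}(G)$ hold after multiplication by $t^2$.
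\end{proof}

\section{Dimension three}
\label{sect:three}

In this section $|A|$ is odd. We prove Theorem~\ref{theo:main} (ii), by means of lemmas that will also serve in higher dimensions.

Let $\cV_A$ be the quotient of $\cB_A$ by the elements $y_a-t$. It is graded by degree, with components $\cV_{A,n}$. The ring
\[
P=\Z[t,\,x_a:a\ne0]/(x_a+x_{-a}-t)
\]
is a polynomial ring. Rewriting \eqref{eqn:B}, we see that $\cV_A$ is the quotient of $P$ by the elements $x_ax_{-a}$ and
\[
R(a,b,c):=x_ax_b+x_bx_c+x_cx_a-t(x_a+x_b+x_c)+t^2,
\]
where $a,b,c$ are nonzero and $a+b+c=0$.

\begin{lemm}
\label{lemm:D}
There is an additive map $D\colon\cV_A\to\cV_A$ of degree $-1$ such that, for $a,b\ne0$,
\begin{gather*}
D(x_ax_b)=x_a+x_b-t,\qquad D(tx_a)=2x_a-t,\qquad D(t^2)=0,\\
D(t^2x_a)=t^2,\qquad D(t^3)=2t^2.
\end{gather*}
\end{lemm}

\begin{proof}
Let $\theta$ be the involution of $P$ given by $x_a\mapsto x_a-t$ and $t\mapsto-t$. It is the identity modulo $t$, so we may put $Df=(f-\theta f)/t$. This operator is linear over the $\theta$-invariants, and its values are invariant. The elements $x_ax_{-a}$ and $R(a,b,c)=D(x_ax_bx_c)$ are invariant, so $D$ descends to $\cV_A$. The formulas are immediate.
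\end{proof}

A \emph{flag} of length $k$ in $A$ is a chain of subgroups
\[
F\colon\quad 0=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_k=A.
\]
The \emph{level} of $a\ne0$ is the least $i$ with $a\in H_i$.

\begin{lemm}
\label{lemm:rho}
For every flag $F$ there is a homomorphism of $\Z[t]$-algebras
\[
\rho_F\colon\cV_A\to\cV_{H_1/H_0}\otimes_{\Z[t]}\dots\otimes_{\Z[t]}\cV_{H_k/H_{k-1}},
\]
which sends $x_a$, for $a$ of level $i$, to $x_{\bar a}$ in the $i$th factor.
\end{lemm}

\begin{proof}
The only relations to check are the $R(a,b,c)$ in which the three levels are not all equal. Then, say, $b$ and $c$ have the same level, higher than that of $a$. So $\bar c=-\bar b$, and the image of
\[
R(a,b,c)=(x_a-t)(x_b+x_c-t)+x_bx_c
\]
is zero.
\end{proof}

In degree $2$, the relations have the combinatorics of Manin symbols \cite{Man}. The ring $\bar P=P/(x_ax_{-a})$ is free over $\Z[t]$. A basis consists of the squarefree monomials in the $x_a$, with $a$ running through representatives modulo sign. Write $u_a=-u_{-a}$ for the image of $x_a$ in $\bar P/t\bar P$. The degree $2$ part of this quotient has a basis of \emph{edges} $u_au_b$, $b\ne\pm a$, taken up to sign.

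A \emph{triangle} is an unordered triple $T=\{a,b,c\}$ of nonzero elements with sum zero, up to a common sign. It is \emph{degenerate} if two entries coincide. The element $R_T=R(a,b,c)$ depends only on $T$, and reduces to $u_au_b+u_bu_c+u_cu_a$. For $T=\{a,a,-2a\}$ the reduction is $-2u_au_{2a}$. We record:
\begin{itemize}
\item[($*$)] An edge $u_au_b$ occurs in exactly two triangles, $\{a,b,-a-b\}$ and $\{a,-b,b-a\}$, with opposite signs. Its coefficient is $\pm2$ in a degenerate triangle and $\pm1$ otherwise.
\end{itemize}

\begin{lemm}
\label{lemm:phi}
For $A\ne0$ there is a homomorphism $\phi\colon\cV_{A,2}\to\Q/\Z$ with $\phi(t^2)=1/e(A)$.
\end{lemm}

\begin{proof}
We may assume that $|A|$ is prime to $6$. First let $A=\Z/p\Z$, and suppose that $jt^2=\sum_Tn_TR_T$ in $\bar P$. For $T=\{a,b,-a-b\}$, put $\nu(a,b)=2n_T$ if $T$ is degenerate, and $\nu(a,b)=n_T$ otherwise. Reducing modulo $t$ and using ($*$), we get $\nu(a,b)=\nu(a,-b)$ for $b\ne\pm a$. Hence
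\[
\nu(a,ia)=\nu(a,-(i+1)a)=\nu(a,(i+1)a),\qquad1\le i\le p-3.
\]
So $\nu(a,b)$ does not depend on $b$. By symmetry it is a constant, necessarily even, say $2l$.

A triangle comes from $6$ ordered pairs $(a,b)$ if it is degenerate, and from $12$ otherwise. Therefore
\[
jt^2=\frac l6\sum_{a,\,b,\,a+b\ne0}R(a,b,-a-b).
\]
In $\bar P\otimes\Q$, the elements $v_a=x_a-t/2$ satisfy $v_{-a}=-v_a$ and $v_a^2=t^2/4$, and we have $R(a,b,c)=v_av_b+v_bv_c+v_cv_a+t^2/4$. So the sum equals
\[
3(p-1)\frac{t^2}4+(p-1)(p-2)\frac{t^2}4=\frac{p^2-1}4\,t^2,
\]
and $j=l\,e(p)$. Since $\Q/\Z$ is divisible, $\phi$ exists.

In general, let $F$ be a composition series, with quotients $Q_i$, and write $\cV_{Q_i,1}=\Z t\oplus W_i$. In degree $2$, the target of $\rho_F$ is the direct sum of the groups $\cV_{Q_i,2}$ and $W_i\otimes W_j$, $i<j$, modulo the identification of the elements $t^2\in\cV_{Q_i,2}$. Since $e(A)$ divides $e(Q_i)$, each $\cV_{Q_i,2}$ has a homomorphism to $\Q/\Z$ with $t^2\mapsto1/e(A)$. We combine these, extend by zero on the $W_i\otimes W_j$, and compose with $\rho_F$.
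\end{proof}

\begin{lemm}
\label{lemm:three}
If $G$ is cyclic of odd order and $n=3$, then $\ker\mu=\cZ_3(G)$.
\end{lemm}

\begin{proof}
For a generator $a$ of $A$, put $w_a=x_{2a}x_{-a}$. By \eqref{eqn:B} we have $w_a=x_a(x_{2a}-x_a)$, and by Lemma~\ref{lemm:y} we have $w_a=tx_{2a}-x_ax_{2a}$. Hence
\[
2w_a=t(x_{2a}-x_a),\qquad tw_a=x_aw_a=0.
\]
So the $w_a$ generate a torsion subgroup $W$ of $\cN=\cB_2(G)/t\,\cB_1(G)$. By Proposition~\ref{prop:ker}, it suffices to show that $W$ is the whole torsion subgroup. Let $Y\subseteq\cN$ be generated by the $x_ay_b$, where $a,b$ are nonzero and generate $A$. We show that $\cN/(W+Y)$ and $Y$ are torsion-free, which implies the claim.

The group $\cN/Y$ is presented by the edges and triangles of support $A$. Dividing by $W$ removes the degenerate triangles and the edges that occur in them. By ($*$), the remaining relation matrix is the incidence matrix of a directed graph. Such a matrix is totally unimodular, so its cokernel is torsion-free.

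By Lemma~\ref{lemm:y}, $x_ay_b$ depends only on $a$ and on $\pm b$ modulo $\Z a$, and it vanishes in $\cN$ if $\Z a=A$. The same lemma and the Euclidean algorithm give $y_ay_b=ty_g$ for a generator $g$ of $A$. So $x_{-a}y_b=-x_ay_b$ in $\cN$. Thus $Y$ has one generator for each pair $(\pm a,\ \pm b\bmod\Z a)$ with $\Z a\ne A$.

Given such a pair, send $x_ax_d$ to $1$ and $x_{-a}x_d$ to $-1$ for all $d\in b+\Z a$, and send all other monomials to $0$. This respects the relation $x_cx_d=x_cx_{d-c}+x_{c-d}x_d$ of support $A$. Indeed, at most one of $c$, $d$, $c-d$ lies in $\Z a$. If it is $c$ or $d$, the left side has the same value as one term on the right, and the other term has value $0$. If it is $c-d$, the two terms on the right cancel. We obtain a homomorphism $\cN\to\Z$ with value $\pm1$ on the given generator of $Y$ and $0$ on the others. Hence $Y$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} $\mathrm{(ii)}$]
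If $|G|$ is even, then $e(G)=1$ and part (i) applies. Otherwise $\ker\mu=\cZ_3(G)$. By Theorem~\ref{theo:upper}, this group is generated by $t^2x_1$ and annihilated by $e(G)$. By Lemmas~\ref{lemm:D} and~\ref{lemm:phi}, $\phi D(t^2x_1)=1/e(G)$.
\end{proof}

\section{Flags of subgroups}
\label{sect:flags}

In this section $|A|$ is prime to $6$. Let $\cR_A$ be the polynomial ring over $\F_2$ with one variable for each nontrivial cyclic subgroup of $A$. Write $z_a$ for the variable attached to $\Z a$, and put $z_0=0$. Let $\cO_A$ be the quotient of $\cR_A$ by the elements
\[
o(a,b):=z_az_b+z_{a+b}(z_a+z_b),\qquad a,b\ne0.
\]
Its component of degree $k$ and support $A$ is $\cO_k(G)$. A flag $F$ of length $k$ defines a ring homomorphism
\[
\epsilon_F\colon\cR_A\to\F_2[\xi_1,\dots,\xi_k]/(\xi_1^2,\dots,\xi_k^2),
\qquad z_a\mapsto\xi_{\mathrm{level}(a)}.
\]
It annihilates $o(a,b)$, since the highest level among $a$, $b$, $a+b$ occurs at least twice. Let $\cK_A$ be the intersection of the kernels of all $\epsilon_F$.

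\begin{theo}
\label{theo:flags}
Every element of $\cK_A$ vanishes in $\cO_A$. The map
\[
\cO_k(G)\to\bigoplus_{F\text{ of length }k}\F_2,
\]
given by the coefficients of $\xi_1\cdots\xi_k$ in the $\epsilon_F$, is injective.
\end{theo}

We use two ring homomorphisms, modeled on the co-multiplication and the multiplication of \cite{KPT}. For a subgroup $H$, let
\[
\rho_H\colon\cR_A\to\cR_H\otimes\cR_{A/H}
\]
send $z_a$ to $z_a\otimes1$ if $a\in H$, and to $1\otimes z_{\bar a}$ otherwise. For a surjection $Q'\to Q$ of groups of odd order, let
\[
\tr\colon\cR_Q\to\cR_{Q'},\qquad z_b\mapsto\sum_{a\mapsto b}z_a.
\]
This formula is also valid for $b=0$, since $z_a=z_{-a}$. The image of $o(b,b')$ is the sum of the $o(a,a')$ over all pairs of lifts, so $\tr$ descends to $\cO_Q\to\cO_{Q'}$.

\begin{lemm}
\label{lemm:K}
$\mathrm{(i)}$ The ideal $\cK_A$ is homogeneous for degree and support. An element of degree $k$ and support $A$ lies in $\cK_A$ if it is annihilated by $\epsilon_F$ for all $F$ of length $k$. \\
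$\mathrm{(ii)}$ We have $\rho_H(\cK_A)\subseteq\cK_H\otimes\cR_{A/H}+\cR_H\otimes\cK_{A/H}$.
\end{lemm}

\begin{proof}
After the substitution $\xi_i=\sum_{j\ge i}\eta_j$, the image of $z_a$ under $\epsilon_F$ is the sum of the $\eta_j$ with $a\in H_j$. So in degree $k$, the ideal $\cK_A$ is the common kernel of the functionals
\[
z_{a_1}\cdots z_{a_k}\mapsto\det\bigl(\mathbf 1_{K_j}(a_i)\bigr),
\]
for all chains of subgroups $K_1\subseteq\dots\subseteq K_k$. Such a functional is zero unless $0\subsetneq K_1\subsetneq\dots\subsetneq K_k$, and it annihilates the monomials whose support is not contained in $K_k$. This gives the second assertion of (i).

On monomials of support $H$, the functional agrees with that of the chain $(K_j\cap H)$. Let $f=\sum f_H\in\cK_A$ be decomposed by support, and assume inductively that $f_{H'}\in\cK_A$ for all $H'\subsetneq H$. Then $f_H$ is annihilated by the chains contained in $H$, hence by all chains. This completes (i).

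For (ii), consider the flags that pass through $H$.
\end{proof}

A \emph{coordinate} on $A$ is a surjection $\pi\colon A\to\Z/d\Z$ with $d\ge1$ squarefree. It is \emph{full} if every prime divisor of $|A|$ divides $d$. Let $U^\pi$ be the set of nonzero $a$ for which $\pi(a)$ is a unit. Let $\cR_A^\pi$ be the subring generated by the $z_a$ with $a\in U^\pi$; for $d=1$ this is $\cR_A$.

\begin{lemm}
\label{lemm:full}
Assume the first assertion of Theorem~\ref{theo:flags} for all proper quotients of $A$. If $\pi$ is a full coordinate, then every $f\in\cK_A\cap\cR_A^\pi$ vanishes in $\cO_A$.
\end{lemm}

\begin{proof}
A monomial in $\cR_A^\pi$ of positive degree can be written as $z_{a_1}\cdots z_{a_k}$ with all $\pi(a_i)=1$. By \cite[Sect.\ 4]{KPT}, relation ($\mathbf M$) implies
\[
z_{a_1}\cdots z_{a_k}=\sum_iz_{a_i}\prod_{j\ne i}z_{a_j-a_i}\quad\text{in }\cO_A.
\]
Since $\pi$ is full, the residues $u$ modulo $|A|$ with $u\equiv1\pmod d$ form a multiplicative group $\Gamma$ of odd order. Apply the identity to $(u_1a_1,\dots,u_ka_k)$ and sum over $\Gamma^k$. The left side is unchanged. For fixed $i$, the quotients $u=u_i/u_j$, $j\ne i$, run independently through $\Gamma$. The elements $a_j-ua_i$ then run, with odd multiplicity, through a fiber of the surjection $\ker\pi\to A/\Z a_i$. We obtain
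\[
z_{a_1}\cdots z_{a_k}=\sum_iz_{a_i}\tr_{\Z a_i}\Bigl(\prod_{j\ne i}z_{\bar a_j}\Bigr)\quad\text{in }\cO_A,
\]
where $\tr_C$ denotes the map $\tr$ for $\ker\pi\to A/C$.

For $C=\Z c$ with $c\in U^\pi$, let $z_c\otimes f_C$ be the component of $\rho_C(f)$ whose first factor has degree $1$ and support $C$. Since $f$ has no constant term, the last formula gives
\[
f=\sum_Cz_c\tr_C(f_C)\quad\text{in }\cO_A.
\]
By Lemma~\ref{lemm:K} we have $f_C\in\cK_{A/C}$, so $f_C$ vanishes in $\cO_{A/C}$.
\end{proof}

Call $f\in\cR_A$ \emph{special} if it vanishes in $\cO_A$ and lies in $\cR_Q^{\pi'}$, for some subgroup $Q$ and some full coordinate $\pi'$ on $Q$. Let $I_A^\pi$ be the ideal of $\cR_A^\pi$ generated by the special elements of this ring and by the $o(a,b)$ with $a,b,a+b\in U^\pi$. Its elements vanish in $\cO_A$.

For the next two lemmas, let $\pi\colon A\to\Z/d\Z$ and $\kappa\colon A\to\Z/q\Z$ be coordinates, where $q$ is a prime not dividing $d$, and put $\pi^+=(\pi,\kappa)$. Let $c_1,\dots,c_j\in U^\pi\cap\ker\kappa$, with $j\ge1$, and let $H$ be the subgroup that they generate. Since $\pi(H)=\Z/d\Z$, reduction modulo $H$ is a surjection
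\begin{equation}
\label{eqn:red}
\cR_A^{\pi^+}\to\cR_{A/H}^\kappa.
\end{equation}

\begin{lemm}
\label{lemm:lift}
The image of $I_A^{\pi^+}$ under \eqref{eqn:red} contains $I_{A/H}^\kappa$.
\end{lemm}

\begin{proof}
A generator $o(\bar a,\bar b)$ lifts to $o(a,b)$, where the lifts are chosen with $\pi(a)=\pi(b)=1$.

Now let $f\in\cR^\kappa_{A/H}$ be special, for $Q\subseteq A/H$ and $\pi'\colon Q\to\Z/d'\Z$. Write $d=d_1d_2$ with $d_1=\gcd(d,d')$. Let $Q'$ be the group of $a\in A$ that are annihilated by a power of $d'$ and satisfy
\[
\bar a\in Q,\qquad\pi(a)\equiv\pi'(\bar a)\pmod{d_1}.
\]
It surjects onto $Q$, since $\pi(H)=\Z/d\Z$. Choose $h\in H$, annihilated by a power of $d_2$, with $\pi(h)\equiv1\pmod{d_2}$.

The order of $h$ is odd and prime to $|Q'|$. So the substitution $z_a\mapsto z_{a+h}$, for $0\ne a\in Q'$, is well defined, and $z_{a+2h}=z_{a+h}$. It sends $o(a,b)$ to $o(a+h,b+h)$ if $a+b\ne0$, and to $z_{a+h}^2=o(a+h,a+h)$ if $a+b=0$.

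Apply this substitution to $\tr(f)\in\cR_{Q'}$. The result vanishes in $\cO_A$ and lies in $\cR_A^{\pi^+}$. It is special for the group $Q'\oplus\Z h$, with the full coordinate given by $\pi'$ on the first summand and by $\pi$ modulo $d_2$ on the second. It reduces to $f$, because the fibers of $Q'\to Q$ have odd cardinality.
\end{proof}

\begin{lemm}
\label{lemm:move}
Let $g$ be in the kernel of \eqref{eqn:red}. Modulo $I_A^\pi$, the element $z_{c_1}\cdots z_{c_j}g$ is a sum of monomials with fewer than $j$ indices in $\ker\kappa$.
\end{lemm}

\begin{proof}
The kernel is generated by the elements $z_a+z_{a'}$ with $a,a'\in U^{\pi^+}$ and $a'-a\in H$. Write $a'-a=\sum\lambda_ic_i$. We choose integers $k_1,\dots,k_j$ successively, so that $k_i$ and $\lambda_i-k_i$ are prime to $|A|$, and so that
\[
a+\sum_{l\le i}k_lc_l\qquad\text{and}\qquad a'-\sum_{l\le i}(\lambda_l-k_l)c_l
\]
lie in $U^\pi$. This excludes at most four residues of $k_i$ modulo each prime divisor of $|A|$, and these primes are at least $5$.

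For $i=j$ the two displayed elements coincide. So $a$ and $a'$ are joined within $U^{\pi^+}$ by steps $b\mapsto b'=b+uc_i$, with $u$ prime to $|A|$. For each step, the element $o(b,uc_i)$ gives
\[
z_{c_i}(z_b+z_{b'})\equiv z_bz_{b'}\pmod{I_A^\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:flags}]
We prove that
\[
\cK_A\cap\cR_A^\pi=I_A^\pi
\]
for every coordinate $\pi\colon A\to\Z/d\Z$. The case $d=1$ gives the first assertion, and the second then follows from Lemma~\ref{lemm:K} (i). The right side is contained in the left. For the converse we use induction on $|A|$ and, for fixed $A$, descending induction on $d$. Let $f\in\cK_A\cap\cR_A^\pi$. If $\pi$ is full, then $f$ is special by Lemma~\ref{lemm:full}.

Otherwise, choose $\kappa$ as above. Let $j$ be the largest number of indices in $\ker\kappa$, counted with multiplicity, in a monomial of $f$. If $j=0$, then $f\in I_A^{\pi^+}\subseteq I_A^\pi$. So it suffices to show that, when $j>0$, we can lower $j$ by adding an element of $I_A^\pi$.

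The monomials with exactly $j$ such indices contribute a sum
\[
\sum_{0\ne H\subseteq\ker\kappa}f_H,\qquad f_H\in M_H\otimes\cR_A^{\pi^+},
\]
where $M_H$ is the component of $\cR_A^\pi$ of degree $j$ and support $H$. Fix $H$ with $M_H\ne0$. The reduction $\bar f_H\in M_H\otimes\cR_{A/H}^\kappa$ is the component of $\rho_H(f)$ whose first factor has degree $j$ and support $H$. By Lemma~\ref{lemm:K} and the induction hypothesis for $H$ and $A/H$,
\[
\bar f_H\in(M_H\cap I_H^\pi)\otimes\cR_{A/H}^\kappa+M_H\otimes I_{A/H}^\kappa.
\]
By Lemma~\ref{lemm:lift}, there is an element $g_H\in I_A^\pi\cap(M_H\otimes\cR_A^{\pi^+})$ with the same reduction. Lemma~\ref{lemm:move}, applied to $f_H-g_H$ for each $H$, lowers $j$.
\end{proof}

\section{Higher dimensions}
\label{sect:higher}

Observe that $e(G)$ is even precisely when all prime divisors of $|G|$ are congruent to $\pm1$ modulo $8$. In this case we realize the functionals of Theorem~\ref{theo:flags} on $\cB_A$.

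Let $E$ be the commutative graded ring with nonzero components
\[
E_0=\Z,\qquad E_1=\Z\oplus\Q/\Z,\qquad E_2=\Q/\Z,
\]
where the product of elements of degree $1$ is
\[
(i,\alpha)(j,\beta)=i\beta+j\alpha+ij/2.
\]
We make $E$ a $\Z[t]$-algebra by $t\mapsto(1,0)$. Then $t^2\mapsto1/2$.

\begin{lemm}
\label{lemm:Phi}
Let $Q$ be a nontrivial finite abelian group with $e(Q)$ even. There is a $\Z[t]$-linear map $\Phi\colon\cV_Q\to E$ of degree $-1$ with $\Phi(x_a)=\pm1$ for all $a\ne0$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:phi}, there is $\phi\colon\cV_{Q,2}\to\Q/\Z$ with $\phi(t^2)=1/2$. Choose $\sigma\colon\cV_{Q,1}\to\Z$ with $\sigma(t)=0$ and $\sigma(x_a)=-\sigma(x_{-a})=\pm1$. By Lemma~\ref{lemm:D}, the map $\sigma'=\frac12\sigma D$ is integer-valued on $\cV_{Q,2}$, with $\sigma'(tx_a)=\sigma(x_a)$ and $\sigma'(t^2)=0$. Put
\[
\Phi(m)=
\begin{cases}
\sigma(m),&\deg m=1,\\
\bigl(\sigma'(m),\ \phi D(tm)+\sigma'(m)/2\bigr),&\deg m=2,\\
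\phi D(m),&\deg m=3,
\end{cases}
\]
and $\Phi=0$ in the other degrees. For $\deg m=1$, the identity $\Phi(tm)=t\Phi(m)$ follows from $\phi D(t^2x_a)=1/2$ and $\phi D(t^3)=0$. For $\deg m=2$, it follows from the definition of the product in $E$. In the other degrees both sides vanish.
\end{proof}

Suppose that $e(G)$ is even, and let $F$ be a flag of length $k$. Lemma~\ref{lemm:Phi} applies to each quotient $H_i/H_{i-1}$. Composing $\cB_A\to\cV_A$ with $\rho_F$ and with the product of the maps $\Phi$, we obtain a $\Z[t]$-linear map
\[
\Phi_F\colon\cB_A\to E
\]
of degree $-k$. Since $\Phi(1)=0$, for nonzero $a_1,\dots,a_k$ we have
\begin{equation}
\label{eqn:PhiF}
\Phi_F(t^2x_{a_1}\cdots x_{a_k})=
\begin{cases}
1/2&\text{if the $a_i$ have distinct levels,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:Z}]
In case (i), $e(G)$ is odd, and Theorem~\ref{theo:upper} gives $\cZ_n(G)=0$.

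In case (ii), put $k=n-2$. By \eqref{eqn:PhiF}, the surjection $\cO_k(G)\to\cZ_n(G)$, followed by the $\Phi_F$ for all $F$ of length $k$, is the injective map of Theorem~\ref{theo:flags}. Hence the surjection is an isomorphism, and
\begin{equation}
\label{eqn:emb}
(\Phi_F)_F\colon\cZ_n(G)\to\bigoplus_{F\text{ of length }k}\tfrac12\Z/\Z
\end{equation}
is injective.

If $k<r(G)$ there are no symbols, and if $k>\ell(G)$ there are no flags. For $r(G)\le k\le\ell(G)$, there is a flag $F$ of length $k$ with cyclic quotients. Lifts of generators of these quotients give an element of $\cZ_n(G)$ on which $\Phi_F$ is nonzero.

Let $A$ be cyclic of order $N$. For a flag $F'=(H_i')$, choose a generator $a_i$ of each $H_i'$. The value \eqref{eqn:PhiF} is nonzero for $F=F'$, and can be nonzero only if $H_i'\subseteq H_i$ for all $i$. By this triangularity, \eqref{eqn:emb} is bijective. The flags of length $k$ correspond to the ordered factorizations of $N$ into $k$ factors greater than $1$.

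Finally, let $A=\F_p^k$. Then \eqref{eqn:emb} sends $[0,0,a_1,\dots,a_k]$ to the sum of the chambers in the apartment of the basis $a_1,\dots,a_k$. By the Solomon--Tits theorem \cite{Sol}, these sums span the reduction modulo $2$ of the Steinberg module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} $\mathrm{(iii)}$]
By Proposition~\ref{prop:ker}, an element of $\ker\mu$ has the form $tm$, where $2m=tm'$ and $m'\in\cB_{n-2}(G)$. We have to show that
\[
2tm=t^2m'\in\cZ_n(G)
\]
vanishes. If $n=2$, or if $n=3$ and $G$ is not cyclic, then $\cB_{n-2}(G)=0$. If $n\ge4$ and $e(G)$ is odd, then $\cZ_n(G)=0$.

In the remaining case, let $F$ be a flag of length $n-2$. Then $\Phi_F(m')\in\Z$, and
\[
(\Phi_F(m'),0)=t\,\Phi_F(m')=2\,\Phi_F(m)\quad\text{in }E_1=\Z\oplus\Q/\Z.
\]
So $\Phi_F(m')$ is even, and $\Phi_F(t^2m')=0$. Since \eqref{eqn:emb} is injective, $t^2m'=0$.
\end{proof}

\end{document}
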